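\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{geometry}
\title{Paper Embeddings of Polyhedra with One Extra Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mbox{\boldmath{$R$}}}
\def\id{{\rm id}}
\def\ep{\epsilon}

\begin{document}

\maketitle

\begin{abstract}
A paper embedding of a Euclidean polyhedron is a piecewise linear isometric embedding. We prove that if an $n$-dimensional polyhedron has a piecewise linear embedding in $\R^N$, with $N>n$, then it has a paper embedding in $\R^{N+1}$, whatever its metric. For a smoothly triangulated closed submanifold of codimension at least $2$ with a nowhere zero normal field, no extra dimension is needed. One corollary is that every polyhedral $n$-sphere has a paper embedding in $\R^{n+2}$. Another is that every closed orientable polyhedral $3$-manifold has one in $\R^5$, which is sharp for lens spaces.
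\end{abstract}

\section{Introduction}

\subsection{History and Context}

A {\it polyhedron\/} is a finite simplicial complex $M$ whose simplices carry Euclidean metrics that agree on common faces. A {\it paper embedding\/} of $M$ is an injective map into Euclidean space which preserves distances on each simplex of some subdivision. We abbreviate ``piecewise linear'' to PL.

For closed orientable surfaces, the metric never prevents a paper embedding in $\R^3$. This is the theorem of Y. Burago and V. Zalgaller [{\bf BZ1\/}], [{\bf BZ2\/}]. The case of flat tori is now understood in great detail. R. Schwartz [{\bf S\/}] showed that the least possible number of vertices is $8$. P. Doyle and Schwartz [{\bf DS\/}] realized almost every flat torus with $8$ vertices. Together with F. Lander and S. Trettel [{\bf DLST\/}], they then realized all of them with a single triangulation.

In higher dimensions, the basic question is how much room the metric costs beyond what the topology already demands. For $C^1$ embeddings of Riemannian manifolds it costs nothing. J. Nash [{\bf N\/}] proved this in codimension at least $2$, and N. Kuiper [{\bf Ku\/}] in codimension $1$. The PL problem is more rigid. A triangulated manifold of large dimension and small codimension typically has many more edge lengths than vertex coordinates, so a dimension count gives nothing. Also, the curvature sits on faces of positive dimension, which have to be folded along with everything around them. E. Saucan [{\bf Sa\/}] discusses the obstacles to extending the Burago--Zalgaller construction.

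Zalgaller [{\bf Z\/}], S. Krat [{\bf Kr\/}], and A. Akopyan [{\bf A\/}] showed that every $n$-dimensional polyhedron has a piecewise isometric map to $\R^n$, in general far from injective. This converts a PL embedding in $\R^N$ into a paper embedding in $\R^{N+n}$: shrink the embedding, and let $n$ new coordinates supply the missing length. B. Minemyer [{\bf Mi\/}] proved that $\R^{3n}$ always suffices. In this paper we replace the $n$ new coordinates by one.

\subsection{Main Results}

Throughout, $M$ is a polyhedron of dimension $n$, and $N>n$.

\begin{theorem}[Extra Dimension]
If $M$ has a PL embedding in $\R^N$, then $M$ has a paper embedding in $\R^{N+1}$.
\end{theorem}

So, for a closed manifold, the least dimension of a paper embedding exceeds the least dimension of a PL embedding by at most $1$.

\begin{corollary}[Spheres]
Every polyhedron that is PL homeomorphic to the $n$-sphere has a paper embedding in $\R^{n+2}$.
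\end{corollary}

We prove a stronger statement, in which the given embedding may already use the last coordinate.

\begin{theorem}[Graph]
Suppose that $(u,z): M \to \R^N \times \R$ is a PL embedding and that $u$ is locally injective. Then $M$ has a paper embedding in $\R^{N+1}$.
\end{theorem}

The Extra Dimension Theorem is the case $z=0$. The next corollary is a PL counterpart of Nash's theorem.

\begin{corollary}[Normal Field]
Suppose that a smooth closed $n$-manifold embeds in $\R^D$, where $D \geq n+2$, with a nowhere zero normal vector field. Then every polyhedron which smoothly triangulates the manifold has a paper embedding in $\R^D$.
\end{corollary}

\begin{corollary}[Three-Manifolds]
Every closed orientable polyhedral $3$-manifold has a paper embedding in $\R^5$. For a lens space with finite nontrivial fundamental group, and any polyhedral metric on it, $5$ is the least possible dimension.
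\end{corollary}

\noindent
{\bf Remarks:\/}
\newline
(1) The first and third results above make no assumption on the local structure of $M$. It need not be a manifold, and its cone angles are arbitrary.
\newline
(2) We do not reach codimension $1$. For instance, our methods do not decide whether every polyhedral $n$-sphere has a paper embedding in $\R^{n+1}$. See \S \ref{discussion}.
\newline
(3) We give no bound on the number of simplices in the subdivision.

\subsection{Paper Organization}

In \S 2 we build a rough model of $M$. It lies in a hypersurface, and it is slightly too short in every direction. The tool here is Kuiper's corrugation.

In \S 3 we make the model exact. Near each face we fold the whole surrounding space, along nearly horizontal mirrors. Such mirrors cannot make a nearly horizontal graph cross itself, however singular the graph is. The main point is the Folding Lemma, which says that these foldings can be extended. Its proof uses a move due to U. Brehm [{\bf Br\/}]. We first extend the folding with no control on the mirrors, and then we use generic moves to bring all the mirrors close to horizontal.

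As in [{\bf DS\/}] and [{\bf DLST\/}], a small vertical displacement comes with a much smaller correction. Here the two sizes are $\sqrt \ep$ and $\ep$.

\section{The Rough Model}

\subsection{A Hypersurface Containing the Polyhedron}

Let $(u,z)$ be as in the Graph Theorem. We subdivide $M$ so that $u$ is affine on each simplex. Choose $r_0>0$ so that $u(p) \neq u(q)$ whenever $0<d(p,q) \leq 2r_0$. Then choose $r>0$ so that $|u(p)-u(q)| \geq 2r$ whenever $r_0 \leq d(p,q) \leq 2r_0$.

Consider the pairs $(y,p) \in \R^N \times M$ with $|y-u(p)|<r$. Identify $(y,p)$ with $(y,q)$ when $d(p,q)<r_0$. This is an equivalence relation, and the quotient is an $N$-manifold $V$ with local coordinates $y$. We call these the {\it flat coordinates\/}. The map $u$ lifts to an embedding of $M$ in $V$, which we also call $u$.

Let $\widetilde z$ be a smooth function on $V$ that is uniformly close to $z$ on $M$. Then $(y,\widetilde z)$ is an immersion of $V$ that is injective on $M$. After shrinking $V$, it is an embedding. From now on we regard $V$ as a smooth hypersurface in $\R^{N+1}$, with the induced metric. We are free to rescale it.

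\subsection{Cones and Charts}

A {\it face\/} of $M$ is a relatively open simplex. We write $G<F$ when $G$ is a proper face of $F$. Near a point of $G$, the polyhedron is isometric to an open subset of $E_G \times C_G$. Here $E_G$ is the Euclidean space spanned by $G$, and $C_G$ is the {\it normal cone\/}. When $G$ is maximal, $C_G$ is a point. We set
\begin{equation}
m_G=N-\dim G.
\end{equation}
Note that $\dim C_G<m_G$.

Each $F>G$ gives a face $F/G$ of $C_G$. Its span is $E_{F/G}$, and its normal cone is $C_F$. For $G<H<F$ we have the orthogonal splitting $E_{F/G}=E_{H/G} \times E_{F/H}$. To treat $M$ and its cones together, we allow the empty face. It has dimension $-1$, and $C_\emptyset=M$ and $F/\emptyset=F$.

A map is {\it homogeneous\/} if it commutes with positive dilations. It is {\it $\delta$-isometric\/} if its derivative multiplies every length by a factor in $[1-\delta,1+\delta]$.

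We take all neighborhoods of a face $F$ to be {\it conical\/}: near each $G<F$ they are invariant under small translations along $G$ and under dilations about $G$. We shrink these neighborhoods finitely many times without comment. In particular, the neighborhoods of two faces meet only if the faces are incident.

We use constants
\begin{equation}
1 \gg \ep_{-1} \gg \ep_0 \gg \cdots \gg \ep_n>0, \hskip 30 pt \lambda_d=\sqrt{1-\ep_d}.
\end{equation}
Each $\ep_d$ is sufficiently small in terms of $N$ and the preceding constants.

\begin{lemma}[Chart]
There are embeddings $k_G: C_G \to \R^{m_G}$ for $G \neq \emptyset$, and an embedding $k_\emptyset: M \to V$, with the following structure. For each $F>G$ there is a smooth embedding $T_{GF}$, from a neighborhood of $F/G$ in $E_{F/G} \times \R^{m_F}$ to the target of $k_G$. These maps satisfy:
\begin{enumerate}
\item[(C1)] $k_G=T_{GF} \circ (\id \times k_F)$ near $F/G$.
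\item[(C2)] $T_{GF}=T_{GH} \circ (\id \times T_{HF})$ near $H/G$, whenever $G<H<F$.
\item[(C3)] If $G \neq \emptyset$, then $k_G$ and $T_{GF}$ are homogeneous and preserve the distance to the origin.
\item[(C4)] If $\dim G=d$, then $T_{GF}$ multiplies lengths by a factor within $\ep_d^3$ of $\lambda_d$. When $G \neq \emptyset$, this refers to its restriction to the unit sphere.
\end{enumerate}
\end{lemma}

We call the maps $T_{GF}$ {\it charts\/}. By (C3) and (C4), they are $\ep_d$-isometric.

\subsection{The Stretching Lemma}

\begin{lemma}[Stretching]
Let $U$ and $U'$ be Riemannian manifolds of the same dimension. Let $Y \subset U$ be a compact union of finitely many disjoint smooth open cells of positive codimension. Assume that the frontier of each cell lies in cells of lower dimension. Let $\phi: U \to U'$ be a smooth embedding that does not increase lengths, and let $\delta>0$. Then a compactly supported isotopy makes $\phi$ a $\delta$-isometric map near $Y$.
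\end{lemma}

\startproof
Call a linear map {\it short\/} if its norm is at most $1+O(\delta)$. We treat the cells in order of dimension. We keep $d\phi$ short everywhere, and we make it $O(\delta)$-isometric near the cells already treated. This suffices, since $\delta$ is arbitrary. Let $F$ be the next cell. Outside a compact subset of $F$, there is nothing to do. We use two operations, each supported in an arbitrarily thin tube around a compact subset of $F$.
\newline
\newline
{\bf Changing the Normal Derivative:\/}
Let $L_s$, for $s \in [0,1]$, be a smooth path of fields of short isomorphisms along $F$, with $L_0=d\phi$. Suppose that $L_s=d\phi$ on $TF$, and that $L_s=d\phi$ entirely outside a compact set. We claim that we can change the derivative along $F$ to $L_1$, while fixing $\phi|_F$ and keeping $d\phi$ short.

Put $A_s=d\phi^{-1}L_s$. Precompose $\phi$ with the map
\begin{equation}
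\exp_x(v) \to \exp_x(A_{s(|v|)}v), \hskip 30 pt v \perp T_xF.
\end{equation}
Here $s(r)=1$ near $r=0$, and $s(r)=0$ outside a short interval, and $|rs'(r)|$ is uniformly tiny. The derivative of this map is everywhere close to one of the $A_s$. It is a compactly supported local diffeomorphism, homotopic to the identity through such maps. Hence it is a diffeomorphism isotopic to the identity. This proves the claim.
\newline
\newline
{\bf Corrugating:\/}
This is Kuiper's construction [{\bf Ku\/}], extended to the surrounding space. Let $\theta$ be a linear coordinate function on $F$, and let $a$ be a compactly supported function. We want to add $a^2d\theta^2$ to the metric induced on $F$, assuming that the sum is still short.

Identify $F$ with its image. Let $\xi=\nabla \theta/|\nabla \theta|$ and $\alpha=a|\nabla \theta|$, and let $\nu$ be a unit normal field. Assume that $|\alpha| \leq 1/2$. There is a smooth odd function $\kappa=\kappa(\alpha) \in (-\pi/2,\pi/2)$ for which the loop
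\begin{equation}
w(\sigma)=\sqrt{1+\alpha^2}\,\big(\cos(\kappa \cos \sigma)\,\xi+\sin(\kappa \cos \sigma)\,\nu\big)
\end{equation}
has mean value $\xi$. Indeed, the condition is $J_0(\kappa)=(1+\alpha^2)^{-1/2}$, where $J_0$ is the Bessel function. So
$$\Gamma(x,\sigma)=|\nabla \theta|^{-1}\int_0^\sigma (w-\xi)$$
is periodic in $\sigma$.

In tubular coordinates around $F$, displace each point over $x \in F$ by the vector $\omega^{-1}\chi\,\Gamma(x,\omega \theta(x))$. Here $\chi$ is a cutoff function that equals $1$ near $F$. For a thin tube and large $\omega$, the derivative of this map is as close as we like to
\begin{equation}
\label{corr}
v \to v+\chi\,(v \cdot \xi)(w-\xi).
\end{equation}
Since $w \cdot \xi>0$, this is invertible. As above, we get a diffeomorphism isotopic to the identity. Along $F$, it adds $a^2d\theta^2$ to the metric, with an arbitrarily small error.

Before composing $\phi$ with this diffeomorphism, we use the first operation to multiply the normal derivative of $\phi$ by a tiny factor, over a neighborhood of the support of $a$. The composition then stays short. On tangential vectors, Equation \ref{corr} is a convex combination of the old and new derivatives, which are both short. On normal vectors, the derivative is tiny.
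\newline
\newline
{\bf Conclusion:\/}
Subtract the induced metric on $F$ from $(1+C\delta)$ times the given metric, with $C$ large enough that the difference is positive definite. Multiply the difference by the square of a cutoff function, which equals $1$ wherever work remains. The result is a finite sum of terms $a^2d\theta^2$. By splitting each term into many equal parts, we can arrange that $|\alpha| \leq 1/2$ at every step. After the corresponding corrugations, $\phi|_F$ is $O(\delta)$-isometric.

Finally, we use the first operation once more. On the normal space of $F$, we first shrink to zero the component of $d\phi$ that is tangent to $\phi(F)$. We then move the remaining component linearly to the isometry in its polar decomposition. Both paths consist of short isomorphisms. Where $d\phi$ is already $O(\delta)$-isometric it stays so, and we cut the paths off there. Now $\phi$ is $O(\delta)$-isometric near $F$.
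\endproof

\subsection{Proof of the Chart Lemma}

We construct $k_G$ and $T_{GF}$ by downward induction on $d=\dim G$. Along the way we modify the embedding $u: M \to V$. At stage $d$ we assume the following.
\begin{enumerate}
\item The maps $k_H$ and $T_{HF}$ have been constructed for $\dim H>d$.
\item For $\dim F>d$, the map $u$ has a chart $\Phi_F$. With $u$ and $\Phi_F$ in place of $k_\emptyset$ and $T_{\emptyset F}$, conditions (C1) and (C2) hold for these faces.
\item If $0 \leq \dim G \leq d$, then $u$ is affine on $G$. Near $G$, in flat coordinates,
\begin{equation}
\label{equiv}
u(x,p)=u(x)+v(p), \hskip 30 pt \Phi_F(x,y)=u(x)+\Psi_F(y),
\end{equation}
where $x \in G$ and the maps $v$ and $\Psi_F$ are homogeneous.
\end{enumerate}
For $d=n$ this is true of the original PL embedding.
\newline
\newline
{\bf The New Cone:\/}
Let $G$ have dimension $d \geq 0$. Split the flat coordinates as $(y^\parallel,y^\perp)$, along $u(G)$ and normal to it. Since $u$ is injective, Equation \ref{equiv} shows that $v^\perp: C_G \to \R^{m_G}$ is a homogeneous embedding. Likewise, the maps $\Psi_F^\perp$ are smooth embeddings. Their images cover a conical neighborhood $O$ of $v^\perp(C_G-\{0\})$. By (C2), the transition maps between them are the maps $\id \times T_{HF}$.

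These transition maps preserve the distance to the origin. So the formulas
$$\rho(\Psi_F^\perp(y))=|y|, \hskip 30 pt \gamma(\Psi_F^\perp(y))=\Psi_F^\parallel(y)$$
define smooth homogeneous functions on $O$. After shrinking $O$, extend both of them to $\R^{m_G}-\{0\}$, keeping $\rho$ positive. The diffeomorphism $y \to \rho(y)y/|y|$ is isotopic to the identity through homogeneous diffeomorphisms. After we compose with it, $v^\perp$ and the $\Psi_F^\perp$ preserve the distance to the origin.

Now we work on the unit sphere. There, the image of $C_G$ is a compact union $Y$ of smooth cells of positive codimension. The transition maps are $\ep_{d+1}$-isometric. So a partition of unity gives a metric near $Y$ that is within $O(\ep_{d+1})$ of the spherical metric in every chart. Multiply the lengths in this metric by $\lambda_d$.

Since $Y$ misses a point of the sphere, a conformal isotopy contracts a neighborhood of $Y$ as much as we like. We can then apply the Stretching Lemma. In all, we get a homogeneous smooth isotopy $\Theta_s$ of $\R^{m_G}-\{0\}$, starting at the identity, such that
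\begin{equation}
k_G=\Theta_1 \circ v^\perp, \hskip 30 pt T_{GF}=\Theta_1 \circ \Psi_F^\perp
\end{equation}
satisfy (C1)--(C4). When $G$ is maximal, we take $\Theta_s=\id$ and $\gamma=0$.
\newline
\newline
{\bf Inserting the Cone:\/}
Consider the isotopy
$$(y^\parallel,y^\perp) \to (y^\parallel-s\gamma(y^\perp),\ \Theta_s(y^\perp)).$$
Its generating vector field depends only on $s$ and $y^\perp$, and is homogeneous in $y^\perp$. Multiply this field by $\chi(|y^\perp|/\mu(y^\parallel))$, and extend it by zero. Here $\chi$ is a cutoff function that equals $1$ near $0$ and has very small support. The function $\mu$ is a smoothed minimum of the barycentric coordinates on $u(G)$. We take $\mu$ to be homogeneous in these coordinates, and independent of any coordinate that exceeds twice the smallest one.

The time-one map of the new field is a homeomorphism of $V$. It fixes the image of the $d$-skeleton, and it is smooth off the closure of $u(G)$. Near each $H<G$, it commutes with translations along $u(H)$ and with dilations about $u(H)$. Compose $u$ and all the $\Phi_F$ with this homeomorphism. Equation \ref{equiv} survives near the lower faces. Near $G$, we now have
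$$u(x,p)=u(x)+k_G(p), \hskip 30 pt \Phi_F(x,y)=u(x)+T_{GF}(y).$$
So $\Phi_G(x,y)=u(x)+y$ is a chart satisfying (C1) and (C2). Doing this for all the $d$-faces, with disjoint supports, completes the stage.
\newline
\newline
{\bf The Last Stage:\/}
When $d=-1$, the charts $\Phi_F$ cover a neighborhood of $u(M)$, and the transition maps are $\ep_0$-isometric. As before, they give a metric on this neighborhood, and we multiply its lengths by $\lambda_{-1}$. Rescale $V$ so that the inclusion of a smaller neighborhood decreases lengths. The Stretching Lemma then turns $u$ and $\Phi_F$ into $k_\emptyset$ and $T_{\emptyset F}$. This proves the Chart Lemma.

\section{The Exact Model}

\subsection{Regular Foldings}

Let $S$ be $\R^{m+1}$ or the unit sphere $S^{m+1}$, where $m \geq 1$. A {\it hyperplane\/} is a complete totally geodesic hypersurface of $S$.

A {\it folding\/} is a continuous map from a region in $S$ to $S$ with the following local description: finitely many hyperplanes cut the region into {\it pieces\/}, and on each piece the map agrees with an isometry of $S$. Its {\it complexity\/} on a set is the least number of hyperplanes needed there. It has {\it local complexity\/} at most $B$ if every point has a neighborhood on which the complexity is at most $B$.

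Fix $\ep>0$, and put $\lambda=\sqrt{1-\ep}$. Let $W \subset S$ be open, and let $\Sigma \subset S$ be a smooth hypersurface with local unit normal $\nu$. A {\it base\/} is a locally Lipschitz map $b: W \to \Sigma$ such that
\begin{equation}
\label{base}
|db-\lambda A| \leq \ep^2
\end{equation}
almost everywhere. Here $A$ is a continuous field of linear maps. Each one kills a line, which we call {\it vertical\/}, and is isometric on the orthogonal complement, which we call {\it horizontal\/}. In the spherical case, we regard $db$ and $A$ as taking values in $\R^{m+2}$.

Given a small number $\ell$, the {\it scaled metric\/} on $W$ has horizontal unit $\ell$ and vertical unit $\sqrt \ep\, \ell$. For a map $f$ near $b$ we write, in normal coordinates at the value of $b$,
\begin{equation}
f=b+\ep \ell\, e+\sqrt \ep\, \ell\, \zeta\, \nu,
\end{equation}
with $e$ tangent to $\Sigma$. We call a folding $f$ {\it $B$-regular\/} on a set if, on each scaled unit ball centered in the set:
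\begin{itemize}
\item $e$ and $\zeta$ are bounded by $B$, and are $B$-Lipschitz in the scaled metric;
\item $f$ has complexity at most $B$.
\end{itemize}
For small $\ell$, this implies the following. Up to an error $O(B\sqrt \ep)$, the derivative $df$ agrees with $A$ on horizontal vectors and sends a vertical unit vector to $\pm \nu$. The sign may vary from piece to piece.

\begin{lemma}[Folding]
Given $m$ and $B$, there is a constant $B'$ such that the following holds for all sufficiently small $\ep$, depending only on $m$ and $B$. Let $b$ be a base on $W$. Let $Z \subset Q \subset W$ be compact sets, and let $Z' \subset W$ be a compact neighborhood of $Z$. If $\ell$ is small enough, then any folding that is $B$-regular on $Z'$ agrees near $Z$ with a folding that is $B'$-regular on a neighborhood of $Q$.
\end{lemma}

We allow $Z=Z'=\emptyset$. The important point is that $B'$ does not depend on $\ep$, $b$, or $\ell$.

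\begin{lemma}[Composition]
Let $T$ be a fixed folding of local complexity at most $D$. Suppose that $b$ and $b \circ T$ are bases, and that $dT$ preserves horizontal and vertical directions up to an error $\ep^2$. Let $Q$ be a compact set in the domain of $T$. If $\ell$ is small, and $f$ is $B$-regular for $b$ near $T(Q)$, then $f \circ T$ is $B''$-regular for $b \circ T$ on $Q$. Here $B''$ depends only on $m$, $B$, and $D$.
\end{lemma}

\startproof
The map $T$ is $2$-Lipschitz in the scaled metrics. The new functions $e$ and $\zeta$ are the old ones composed with $T$, so they satisfy the required bounds. For small $\ell$, compactness shows that $T$ has complexity at most $D$ on every scaled unit ball that we consider. The image of such a ball lies in a scaled ball of radius $2$. So we need only boundedly many more hyperplanes in each piece of $T$.
\endproof

\subsection{Proofs modulo the Folding Lemma}

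We add a vertical coordinate $t$ to each of the spaces in the Chart Lemma.

\begin{lemma}[Cone]
There are constants $B_d$, depending only on $N$, with the following property. For every $\eta>0$, and all nonempty faces $G$ and all $F>G$, there are homogeneous piecewise isometric maps
$$K_G=(w_G,h_G): C_G \to \R^{m_G} \times \R$$
and homogeneous foldings $\widehat T_{GF}$, from a neighborhood of $F/G$ in $E_{F/G} \times \R^{m_F} \times \R$ to $\R^{m_G} \times \R$. Writing $d=\dim G$, these satisfy:
\begin{enumerate}
\item[(E1)] $K_G=\widehat T_{GF} \circ (\id \times K_F)$ near $F/G$. Also, $\widehat T_{GF}=\widehat T_{GH} \circ (\id \times \widehat T_{HF})$ near $H/G$, whenever $G<H<F$.
\item[(E2)] $|\widehat T_{GF}(y,t)-(T_{GF}(y),0)| \leq \eta |y|$. Also, $d\widehat T_{GF}$ is within $B_d\sqrt{\ep_d}$ of $dT_{GF} \oplus (\pm 1)$.
\item[(E3)] $\widehat T_{GF}$ has local complexity at most $B_d$.
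\item[(E4)] $K_G$ is injective, and $|h_G(p)-h_G(q)| \leq B_d\sqrt{\ep_d}\,|w_G(p)-w_G(q)|$.
\end{enumerate}
The neighborhoods in this statement do not depend on $\eta$.
\end{lemma}

Since the $B_d$ depend only on $N$, we can require that
\begin{equation}
\label{hier}
B_{d'}\sqrt{\ep_{d'}} \leq \ep_d^3 \hskip 20 pt {\rm for\ } d'>d.
\end{equation}
Note also that (C1), (E1), and (E2) make $K_G$ converge to $(k_G,0)$, uniformly on bounded sets, as $\eta \to 0$.

\startproof
We use downward induction on $d$. There is nothing to prove when $G$ is maximal. Otherwise, put $\ep=\ep_d$. Take the maps for all faces of higher dimension, with a parameter $\eta' \leq \eta$. We will first choose $\eta'$ small, and then choose $\ell$ small.

By homogeneity, it suffices to work on unit spheres. The target $S$ is the unit sphere in $\R^{m_G} \times \R$, and $\Sigma$ is its equator. For $F>G$, let $W_F$ be a neighborhood of $F/G$ in the unit sphere of $E_{F/G} \times \R^{m_F} \times \R$, on which $|t| \leq \ep^3$. By (C4), the smooth map
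$$\beta_F(y,t)=T_{GF}(y/|y|)$$
satisfies Equation \ref{base}, with the smaller error $O(\ep^3)$.
\newline
\newline
{\bf Inherited Maps:\/}
Suppose we have maps $\phi_H$ on $W_H$, for the faces $G<H<F$. Suppose that they satisfy the compatibility relation
\begin{equation}
\label{compat}
\phi_H=\phi_J \circ (\id \times \widehat T_{JH}) \hskip 20 pt {\rm near\ } J/G, \hskip 10 pt G<J<H.
\end{equation}
By (E1) for the higher faces, the maps $\phi_H \circ (\id \times \widehat T_{HF})$ agree on their overlaps. They combine into a map on a part of $W_F$, which we call the {\it inherited map\/}. Its domain contains all but a compact part of the spherical face $F/G$. We choose all these domains, with some room to spare, using the smooth charts. By (E2), the same choices work for every small $\eta'$.
\newline
\newline
{\bf The Bases:\/}
In order of increasing $\dim F$, we construct maps $b_F: W_F \to \Sigma$ satisfying Equation \ref{compat}. We require that $b_F \to \beta_F$ uniformly as $\eta' \to 0$, and that $|db_F-d\beta_F|=O(\ep^3)$.

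The inherited map has both properties, by (C2), (E2), and Equation \ref{hier}. Interpolate between the inherited map and $\beta_F$ with a fixed cutoff function, and project the result to $\Sigma$. The error from the derivative of the cutoff function tends to $0$ with $\eta'$. So, for small $\eta'$, every $b_F$ is a base. We now fix $\eta'$.
\newline
\newline
{\bf The Foldings:\/}
In the same order, we construct foldings $f_F$ on slightly smaller neighborhoods. They will satisfy Equation \ref{compat}. On any compact set specified in advance, they will be regular for $b_F$ once $\ell$ is small.

The inherited map is a folding. On the region where $b_F$ is also inherited, it is regular by (E2), (E3), Equation \ref{hier}, and the Composition Lemma. The Folding Lemma extends it over a neighborhood of the remaining compact part of the face. If nothing is inherited, we use the Folding Lemma with $Z=\emptyset$.

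There are at most $n+1$ dimensions to pass through. So the final regularity constant depends only on $N$ and on the constants $B_{d'}$ with $d'>d$.

Let $\widehat T_{GF}$ be the homogeneous extension of $f_F$. Define $K_G$ by the first formula in (E1). The different formulas agree by Equation \ref{compat}, and they are piecewise isometric. Thus (E1) holds.

On the compact parts, (E2) and (E3) follow from regularity, for small $\eta'$ and $\ell$. Elsewhere $\widehat T_{GF}$ is a composition of at most $n+1$ maps that satisfy these estimates. This gives (E2) and (E3) everywhere, for a suitable $B_d$.
\newline
\newline
{\bf Embeddedness:\/}
Let $p,q \in C_G$ be distinct. Suppose first that their directions are close. Then they lie near a common face $F/G$. Their images $P,P'$ under $\id \times K_F$ lie in a convex cone, on which $dT_{GF}$ is within $\sqrt \ep$ of a fixed orthogonal map $A_0$. The required closeness does not depend on $\eta'$ or $\ell$.

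Write $P-P'=(y,t)$. By (E4) for $F$, we have $y \neq 0$ and $|t| \leq \ep^3|y|$. Integrating (E2) along the segment from $P'$ to $P$, we get
\begin{equation}
\label{graph}
w_G(p)-w_G(q)=A_0y+O(\sqrt \ep\,|y|), \hskip 20 pt |h_G(p)-h_G(q)|=O(\sqrt \ep\,|y|).
\end{equation}
The implied constants depend only on $N$. The sign in (E2) changes along the segment, but it only multiplies the small number $t$. Equation \ref{graph} gives (E4) for this pair, after we enlarge $B_d$.

Suppose now that the directions of $p$ and $q$ are not close, or that one point is the origin. Then $|k_G(p)-k_G(q)|$ is at least a fixed multiple of $\max(|p|,|q|)$. So (E4) holds as soon as $K_G$ is close enough to $(k_G,0)$.
\endproof

\noindent
{\bf The Graph Theorem:\/}
Run the same construction once more, for $G=\emptyset$. This time $S=\R^{N+1}$ and $\Sigma=V$, and $\ep=\ep_{-1}$, and $\beta_F(y,t)=T_{\emptyset F}(y)$. We obtain a map $f: M \to \R^{N+1}$ which equals $f_F \circ (\id \times K_F)$ near each face $F$. It is locally piecewise isometric. Since $M$ is compact, $f$ preserves distances on each simplex of some subdivision.

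The argument for Equation \ref{graph} applies, with horizontal and vertical taken relative to a nearby tangent plane of $V$. It shows that $f$ separates any two distinct points closer than some fixed distance. As $\eta'$ and $\ell$ tend to $0$, the map $f$ converges uniformly to the embedding $k_\emptyset$. So it eventually separates all other pairs as well. This proves the Graph Theorem, and with it the Extra Dimension Theorem and the Spheres Corollary.
\newline
\newline
{\bf The Other Corollaries:\/}
The Compression Theorem of C. Rourke and B. Sanderson [{\bf RS\/}] says the following. A closed $n$-manifold embedded in $\R^N \times \R$, with $N>n$ and with a nowhere zero normal field, can be isotoped so that the field points in the last coordinate direction. Its projection to $\R^N$ is then an immersion.

Now approximate this smooth embedding in the $C^1$ sense by a map that is affine on a subdivision of the given triangulation. A close enough approximation is an embedding with locally injective projection. See [{\bf Mu\/}, \S\S 8--9]. The Graph Theorem gives the Normal Field Corollary.

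Every triangulation of a $3$-manifold is a smooth triangulation for some smooth structure. By M. Hirsch's theorem [{\bf Hi\/}], every closed orientable smooth $3$-manifold embeds in $\R^5$. The normal bundle is an oriented plane bundle with zero Euler class, so it is trivial. Hence the Normal Field Corollary applies.

Finally, W. Hantzsche [{\bf Ha\/}] proved that if a closed $3$-manifold embeds in $\R^4$, then the torsion in its first homology is a direct sum of two isomorphic groups. A nontrivial finite cyclic group is not of this form. This proves the Three-Manifolds Corollary.

\subsection{Brehm's Move}

We recall the basic step from [{\bf Br\/}]. See [{\bf AT\/}] for the spherical case. Let $f$ be a folding of a convex region, so that $f$ does not increase distances. Choose a point $X$ in the region and a point $X' \in S$. On the sphere, we assume that all distances involved are small. Define
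\begin{equation}
\Omega=\{P:\ d(P,X)<d(f(P),X')\}.
\end{equation}
Assume that $\Omega$ stays away from the boundary of the region.

By the triangle inequality, $\Omega$ is empty or star-shaped about $X$. On a piece where $f$ is the isometry $I$, the inequality reads $d(P,X)<d(P,I^{-1}X')$. So it defines a halfspace, or the empty set.

The {\it move with apex $(X,X')$\/} keeps $f$ outside $\Omega$. For $P \in \partial \Omega$, it sends the segment from $X$ to $P$ isometrically to the segment from $X'$ to $f(P)$. The result is again a folding. Its new pieces are the cones from $X$ over the facets of $\partial \Omega$. We will use three properties.
\begin{enumerate}
\item The new map sends $X$ to $X'$. It keeps the value at every $P$ with $d(f(P),X') \leq d(P,X)$.
\item Each new point of the graph lies on a segment from the apex to an old point of the graph.
\item The new complexity is bounded in terms of $m$ and the old complexity.
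\end{enumerate}

\subsection{Proof of the Folding Lemma}

{\bf Local Coordinates:\/}
Everything below takes place in scaled balls of bounded radius. ``Bounded'' means bounded in terms of $m$ and $B$.

Suppose first that $S=\R^{m+1}$. Near a given center, choose orthonormal coordinates in the source and the target. We take the last direction to be vertical in the source, and normal to $\Sigma$ in the target. We can arrange that $db$ is within $O(\ep^2)$ of $(y,t) \to (\lambda y,0)$. Write a pair consisting of a source point and a target point as
\begin{equation}
\big((\ell x,\ \sqrt \ep\,\ell \tau),\ \ (\ell(\lambda x+\ep e),\ \sqrt \ep\,\ell \zeta)\big).
\end{equation}
For small $\ell$, these $e$ and $\zeta$ differ from the earlier ones by $O(\ep)$, both in size and in Lipschitz constant. Moving the center a bounded distance changes the coordinates by a Euclidean motion, up to errors of the same size. We call $|(e,\zeta)|$ the {\it height\/} of the pair.

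Given two pairs, take the squared distance in the source minus the squared distance in the target. The result is $\ep \ell^2$ times the value, on the difference of the pairs, of the quadratic form
\begin{equation}
\label{form}
q_\ep=|x|^2+\tau^2-2\lambda\, x \cdot e-\ep|e|^2-\zeta^2.
\end{equation}
This form is nondegenerate, with signature $(m+1,m+1)$, {\it even when $\ep=0$\/}. It has an immediate consequence:
\begin{quote}
$(*)$ If two pairs have height at most $H$, where $H \geq 1$, and their source points are at least $10H$ apart in the scaled metric, then $q_\ep>0$ on their difference.
\end{quote}
So a move at bounded height affects only a bounded scaled ball.

When $S$ is the sphere, we use normal coordinates and the spherical version of the move. For fixed $\ep$, as $\ell \to 0$, the rescaled distances, segments, and isometries converge to the Euclidean ones. We will use Equation \ref{form} only through strict inequalities, and through Lemma \ref{uniform}, which is stable under such perturbations. So the argument below covers both cases.
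\newline
\newline
{\bf A Local Folding:\/}
We first need one folding of bounded height and bounded complexity, on any scaled ball of bounded radius. Let $Z_0$ fold space into a horizontal slab of thickness $\sqrt \ep\,\ell$, using evenly spaced horizontal mirrors. Let $R_i$ be the rotation by the angle $\arcsin \sqrt \ep$ in the plane of the $i$th horizontal direction and the vertical direction. Consider
\begin{equation}
\label{local}
Z_0R_m \cdots Z_0R_2Z_0R_1Z_0.
\end{equation}
The factor $R_i$ multiplies the $i$th coordinate by $\lambda$, with an error $O(\ep \ell)$. Each factor $Z_0$ uses boundedly many mirrors on our ball. So this folding has bounded complexity, and its height is bounded in terms of $m$ alone. On the sphere, we take the mirrors to be great spheres perpendicular to the vertical geodesic through the center.
\newline
\newline
{\bf Step 1: Some Extension.\/}
Choose compact sets $Z_1$ and $Z_2$ so that each of $Z,Z_1,Z_2,Z'$ lies in the interior of the next. Let $H-1$ bound the heights of the given folding and of the folding in Equation \ref{local}. Put $L=10H$.

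Cover a fixed neighborhood of $Q \cup Z_2$ by convex boxes of scaled diameter at most $1$, with bounded overlap. Color the boxes with boundedly many colors, so that boxes of the same color are more than $10L$ apart. On the boxes that meet $Z_2$, we keep the given folding.

We treat the other boxes one color at a time. We maintain two properties: the height is at most $H$, and the map does not increase the distance between points at scaled distance at most $4L$.

Let $\Delta$ be the next box. Cut the finished boxes within distance $L$ of $\Delta$ into convex pieces, and list the vertices $X_j$ of these pieces. There are boundedly many. Start with the folding in Equation \ref{local}, on a ball of radius $5L$ around $\Delta$. Make the moves with apexes $(X_j,f(X_j))$, one after another. By Property 1, each move preserves the values set by the earlier ones.

A map that does not increase distances, and agrees with an isometry at the vertices of a convex polytope, agrees with it on the whole polytope. So the resulting folding agrees with $f$ on all the nearby finished boxes. We use it to define $f$ on $\Delta$.

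By Property 2, the height bound grows by only $O(\ep)$ for each color. The distance condition holds for nearby points because they are mapped by a common folding of a ball. It holds for more distant points by $(*)$. By Property 3, the complexity stays bounded on scaled unit balls.

We now have an extension with bounded height and bounded complexity. However, outside $Z_2$ we have no Lipschitz bound on $e$ and $\zeta$.
\newline
\newline
{\bf The Rank of a Piece:\/}
In our coordinates, the graph of an isometry is an affine $(m+1)$-plane $\Lambda$ on whose directions $q_\ep$ vanishes. We call such a plane {\it null\/}. For $Y \notin \Lambda$, the function $P \to q_\ep(Y-P)$ is affine and nonconstant on $\Lambda$. Let $\Lambda^Y$ be the null plane spanned by $Y$ and the zero set of this function. After a move with apex $Y$, each new piece has its graph in some $\Lambda^Y$, where $\Lambda$ belongs to an old piece.

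Let $\pi$ be the projection to the coordinates $(x,\tau)$. The {\it rank\/} of $\Lambda$ is the dimension of $\pi(\Lambda)$. When $\ep=0$, a null plane can have rank less than $m+1$. The pieces with large Lipschitz constants are those that lie close to such planes.

\begin{lemma}
\label{rank}
Let $\Lambda$ be null for $q_0$. For an open dense set of points $Y$ in the subspace $\{e=0\}$, we have $Y \notin \Lambda$ and
$${\rm rank}\,\Lambda^Y \geq \min({\rm rank}\,\Lambda+1,\ m+1).$$
\end{lemma}

\startproof
Let $K$ be the space of directions in $\Lambda$ that $\pi$ kills. Define $K'$ in the same way for $\Lambda^Y$. By Equation \ref{form}, a null vector in $\ker \pi$ has only an $e$-component.

Suppose first that $K \neq 0$. Fix a nonzero $v \in K$ and a point $P \in \Lambda$. For generic $Y$, we have $\pi(Y) \notin \pi(\Lambda)$. This forces $K' \subset K$. Every direction of $\Lambda$ that is also a direction of $\Lambda^Y$ is $q_0$-orthogonal to $Y-P$. But the $q_0$-product of $v$ and $Y-P$ is $-v \cdot (x_Y-x_P)$, which is nonzero for generic $Y$. So $v \notin K'$, and the rank goes up.

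Suppose now that $K=0$. Let $P$ be the point of $\Lambda$ with $\pi(P)=\pi(Y)$. For generic $Y$, the vector $Y-P$ has a nonzero $\zeta$-component. Any vector in $K'$ is a multiple of $Y-P$, and it is null. Hence $K'=0$.
\endproof

Let $\sigma_j(\Lambda)$ be the $j$th largest singular value of $\pi$ on the directions of $\Lambda$, and put $\sigma_0=1$.

\begin{lemma}
\label{uniform}
Fix $c>0$, an integer $D$, a ball $O$, and a nonempty bounded open subset $O'$ of $\{e=0\}$. Then there is $c'>0$ such that the following holds for all small $\ep$. Given at most $D$ null planes that meet $O$, there is a point $Y \in O'$, lying on none of them, such that each of the planes satisfies
$$\sigma_j(\Lambda) \geq c \hskip 10 pt \Longrightarrow \hskip 10 pt \sigma_{\min(j+1,m+1)}(\Lambda^Y) \geq c'.$$
\end{lemma}

\startproof
Otherwise, there is a sequence of counterexamples with $c' \to 0$ and $\ep \to 0$. Pass to a subsequence along which the planes converge. Their limits are null for $q_0$. Choose $Y \in O'$ as in Lemma \ref{rank}, for all the limits at once. Since $Y$ lies on none of the limits, the planes $\Lambda^Y$ also converge. So this $Y$ works for all late terms of the sequence, with one value of $c'$. This is a contradiction.
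\endproof

\noindent
{\bf Step 2: Raising the Rank.\/}
Say that a piece has {\it level $j$\/} if $\sigma_j$ is bounded below by a positive constant depending only on $m$, $B$, and the stage of the construction. Every piece has level $0$. The pieces in $Z_2$ have level $m+1$, by hypothesis.

We make $m+1$ rounds of moves. After round $r$, every piece will have level at least $r$. Suppose that the height at the start of a round is at most $H_r$. Choose a net in the complement of $Z_1$, with scaled spacing $1$. Near each net point we make one move. Its apex has source within distance $1$ of the net point, and it has
$$e=0, \hskip 30 pt \zeta \in (10H_r+10,\ 10H_r+11).$$
The heights stay bounded, so each move is confined to a bounded ball. We divide the moves into boundedly many colors, so that moves of the same color have disjoint balls. We carry out one color at a time. For each move, Lemma \ref{uniform} selects the apex, given the boundedly many pieces then present in its ball.

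Every piece created in round $r$ comes from a piece of level at least $r-1$. So it has level at least $r$. A piece created from one of level $m+1$ again has level $m+1$.

It remains to check that no old piece of lower level survives the round. Such pieces lie within a bounded scaled distance of the complement of $Z_2$. So each of their points has an apex whose source is within distance $2$. If the value at the point is still unchanged when that apex comes up, then its height is at most $H_r$. Equation \ref{form} gives
$$q_\ep \leq 4+4H_r-(9H_r+10)^2<0$$
for the difference between the point and the apex. So the point lies in $\Omega$, and it is replaced.

We omit the moves whose balls would leave the domain, and we shrink the domain accordingly. In total we lose only a bounded scaled distance. For small $\ell$, the domain still contains a fixed neighborhood of $Q$, and the map near $Z$ is unchanged.

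After round $m+1$, every piece has $\sigma_{m+1}$ bounded below. This says that $e$ and $\zeta$ have bounded Lipschitz constants as functions of $(x,\tau)$. The height and the complexity are bounded too. All the bounds come from boundedly many uses of $(*)$, Property 3, and Lemma \ref{uniform}, so they depend only on $m$ and $B$. This proves the Folding Lemma.

\subsection{Discussion}
\label{discussion}

The proof uses two spare dimensions, for different purposes. One of them lies inside $V$. It gives the Stretching Lemma room to absorb the large difference between the given metric and the metric of the given embedding. The other is normal to $V$. It gives the Folding Lemma room to remove the small error that remains.

The Folding Lemma already works in codimension $1$. The difficulty in going further lies with the cones. Our cones $K_G$ are nearly horizontal graphs, which is why nearly horizontal mirrors do them no harm. A $2$-dimensional cone whose angle is far from $2\pi$ cannot be a nearly horizontal graph in $\R^3$. To extend the Burago--Zalgaller theorem to hypersurfaces of every dimension by this method, one would need a version of the Cone Lemma for steep graphs.

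\section{References}

\setlength{\parskip}{0.8\baselineskip}

\noindent
[{\bf A\/}] A. V. Akopyan, {\it PL-analogue of Nash--Kuiper theorem\/} (in Russian), preprint (2007)

\noindent
[{\bf AT\/}] A. V. Akopyan and A. S. Tarasov, {\it A constructive proof of Kirszbraun's theorem\/}, Math. Notes 84, pp 725--728 (2008)

\noindent
[{\bf Br\/}] U. Brehm, {\it Extensions of distance reducing mappings to piecewise congruent mappings on $\R^m$\/}, J. Geom. 16, pp 187--193 (1981)

\noindent
[{\bf BZ1\/}] Y. D. Burago and V. A. Zalgaller, {\it Polyhedral realizations of developments\/} (in Russian), Vestnik Leningrad Univ. 15, pp 66--80 (1960)

\noindent
[{\bf BZ2\/}] Y. D. Burago and V. A. Zalgaller, {\it Isometric piecewise linear embeddings of two-dimensional manifolds with a polyhedral metric into $\R^3$\/}, St. Petersburg Math. J. 7(3), pp 369--385 (1996)

\noindent
[{\bf DLST\/}] P. Doyle, F. Lander, R. E. Schwartz, S. Trettel, {\it A Universal $8$-Vertex Origami Torus Triangulation\/}, arXiv 2611.21909 (2026)

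\noindent
[{\bf DS\/}] P. Doyle and R. E. Schwartz, {\it Collapsibility and Near Universality for Vertex Minimal Paper Tori\/}, arXiv 2510.12623 (2025)

\noindent
[{\bf Ha\/}] W. Hantzsche, {\it Einlagerung von Mannigfaltigkeiten in euklidische R\"aume\/}, Math. Z. 43, pp 38--58 (1938)

\noindent
[{\bf Hi\/}] M. W. Hirsch, {\it The imbedding of bounding manifolds in euclidean space\/}, Annals of Mathematics 74, pp 494--497 (1961)

\noindent
[{\bf Kr\/}] S. Krat, {\it Approximation Problems in Length Geometry\/}, Ph.D. thesis, Pennsylvania State University (2004)

\noindent
[{\bf Ku\/}] N. H. Kuiper, {\it On $C^1$-isometric imbeddings I, II\/}, Indag. Math. 17, pp 545--556 and 683--689 (1955)

\noindent
[{\bf Mi\/}] B. Minemyer, {\it Isometric embeddings of polyhedra into Euclidean space\/}, J. Topol. Anal. 7, pp 677--692 (2015)

\noindent
[{\bf Mu\/}] J. R. Munkres, {\it Elementary Differential Topology\/}, Annals of Mathematics Studies 54, Princeton U. Press (1966)

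\noindent
[{\bf N\/}] J. Nash, {\it $C^1$ isometric imbeddings\/}, Annals of Mathematics 60, pp 383--396 (1954)

\noindent
[{\bf RS\/}] C. Rourke and B. Sanderson, {\it The compression theorem I\/}, Geom. Topol. 5, pp 399--429 (2001)

\noindent
[{\bf S\/}] R. E. Schwartz, {\it Vertex-Minimal Paper Tori\/}, arXiv 2507.14998 (2025)

\noindent
[{\bf Sa\/}] E. Saucan, {\it On a construction of Burago and Zalgaller\/}, arXiv 1009.5841 (2010)

\noindent
[{\bf Z\/}] V. A. Zalgaller, {\it Isometric imbedding of polyhedra\/} (in Russian), Dokl. Akad. Nauk SSSR 123, pp 599--601 (1958)

\end{document}
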